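\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The toric ideal of a matroid is generated in logarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laso\'n and Micha\l ek proved that symmetric exchanges generate the toric ideal of a matroid up to saturation. By an example of Larson, further generators may be needed. The weak form of White's conjecture predicts that quadrics suffice, while the best known bound on the degrees of generators is linear in the rank.

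We prove that the toric ideal of every matroid of rank $r\geq 1$ is generated in degree at most $1.45\log_2r+2$. The main step is a proof of Laso\'n's common basis conjecture whenever the number of bases exceeds $1.45\log_2r+1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a matroid of rank $r$ on a finite set $E$, with rank function $\rk$ and closure operator $\cl$ (our terminology follows \cite{Ox}). We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. Over an arbitrary field $\K$, consider the polynomial ring $S_M$ with one variable $y_B$ for each basis $B$, and let $\mm$ be the ideal generated by the variables. The \emph{toric ideal} $I_M\subset S_M$ consists of the relations among the monomials $\prod_{e\in B}x_e$. As a vector space it is spanned by the binomials
$$y_{B_1}\cdots y_{B_n}-y_{D_1}\cdots y_{D_n}$$
in which every element of $E$ lies in as many of the $B_i$ as of the $D_i$. The simplest of them come from \emph{symmetric exchanges}, where $n=2$, $D_1=B_1-e+f$ and $D_2=B_2-f+e$. These generate a subideal $J_M$.

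White \cite{Wh} conjectured that $J_M=I_M$. He also stated the following weaker version.

\begin{conjecture}[White 1980]\label{ConjWhite}
The ideal $I_M$ is generated in degree two for every matroid $M$.
\end{conjecture}

The equality $J_M=I_M$ is known for a number of classes, among them graphic \cite{Bl}, strongly base orderable \cite{LaMi} and paving matroids \cite{YuYu}. A recent preprint of Ercan \cite{Er} adds regular matroids, split matroids, and matroids of rank at most five. For arbitrary matroids, Laso\'n and Micha\l ek \cite{LaMi} proved that $J_M:\mm^\infty=I_M$. Laso\'n \cite{La} then showed that the two ideals agree in all degrees above a threshold depending only on $r$. The saturation cannot be dropped, since Larson \cite{Lar} found a binary matroid of rank nine with $J_M\neq I_M$. Conjecture \ref{ConjWhite} remains open.

The question left by these results is how large the degrees of the missing generators can be. A general theorem on normal toric varieties gives the bound $|E|$, see \cite[Theorem 13.14]{St}. The first bound in terms of the rank alone was $(r+3)!$, obtained in \cite{La}. The best one so far is due to Ercan \cite[Theorem 10.4]{Er}. If $d\geq 6$ is the smaller of the rank and the corank, it says that $I_M$ is generated in degree at most $d$.

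We replace this linear bound by a logarithmic one. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers and let $\tau=(1+\sqrt5)/2$, so that $F_n\geq\tau^{n-2}$.

\begin{theorem}\label{ThmDegree}
If $I_M$ has a minimal generator of degree $n$, then both the rank and the corank of $M$ are at least $F_n$. In particular, if $d=\min(r,|E|-r)\geq 1$, then $I_M$ is generated in degree at most
$$\log_\tau d+2\;\leq\;1.45\log_2d+2.$$
\end{theorem}

This improves the previous bound for every $d\geq 6$. For $d=6$, $100$ and $10^6$ it gives the degrees $5$, $11$ and $30$, respectively.

The theorem of Laso\'n and Micha\l ek says that the module $I_M/J_M$ has finite length. More precisely, they show in \cite[Section 3]{LaMi} that $y_B^{(r-1)n}b\in J_M$ for every basis $B$ and every binomial $b\in I_M$ of degree $n$. Combining this with Theorem \ref{ThmDegree} gives a sharper form of their result.

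\begin{corollary}
Let $r\geq1$ and $\delta=\lfloor\log_\tau r\rfloor+2$. The module $I_M/J_M$ is generated in degree at most $\delta$, and it is annihilated by $y_B^{(r-1)\delta}$ for every basis $B$.
\end{corollary}

We derive Theorem \ref{ThmDegree} from a statement about two sets that differ by one element. Suppose that $e\notin Q$, $f\in Q$, and that each of the sets $Q$ and $Q-f+e$ is a union of $k$ disjoint bases. Laso\'n \cite{La} conjectured that for $k\geq 2$ the two partitions into bases can be chosen so that they share a basis. Ercan disproved this for $k=2$. He confirmed it for $3k\geq 2r$, and also for $3k\geq 2r-2$ when $k\geq5$, see \cite[Theorems 12.1 and 14.1]{Er}. We show that logarithmically many bases are enough.

\begin{theorem}\label{ThmCommon}
Let $M$ be a matroid of rank $r<F_{k+1}$. Let $Q\subset E$, $e\in E\setminus Q$ and $f\in Q$. If both $Q$ and $Q-f+e$ are unions of $k$ disjoint bases, then they have partitions into bases which share a basis.
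\end{theorem}

We work in the exchange graph of Edmonds' matroid partition algorithm \cite{Ed1}. Two ingredients are adapted from the work of Komarath and Rahul \cite{KoRa} on graphic matroids. One is the simplification of an initial segment of an exchange path by repartitioning a restriction of the matroid. The other is the use of a shortest alternating cycle in Section \ref{SecDegree}. Their argument rests on the case $k=2$ of the common basis statement, which holds for graphs but fails in general. Our new step is to simplify the path from both ends, using a restriction at one end and a contraction at the other. The ranks of these two minors add up to at most $r$, and this leads to the Fibonacci recursion.

We neither prove nor disprove Conjecture \ref{ConjWhite}, and we do not obtain a bound independent of the rank. In the last section we show that such a bound is equivalent to Laso\'n's conjecture for all large $k$. We also prove a case of the latter for all $k\geq3$ and all ranks, and extend Theorem \ref{ThmDegree} to discrete polymatroids.

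\section{Common bases of two partitions}\label{SecCommon}

By a \emph{partition} of a set $Q\subset E$ we always mean a sequence $(B_1,\dots,B_k)$ of disjoint bases with union $Q$. Elements of $B_i$ have \emph{color} $i$, and elements outside $Q$ have no color.

The \emph{exchange graph} of a partition is a directed graph on $E$. For $y\in B_i$ and $x\neq y$ it has an arc $x\to y$, of color $i$, whenever $x\notin\cl(B_i-y)$. Equivalently, $x\notin B_i$ and $y$ lies in the fundamental circuit of $x$ with respect to $B_i$. Thus an arc has the color of its head.

Let $T$ be a set of colors. A \emph{$T$-path} is a directed path, possibly of length zero, whose arcs have colors in $T$. A set $Z\subset E$ is \emph{$T$-closed} if no arc with color in $T$ leaves $Z$.

\begin{lemma}\label{LemClosed}
Let $Z$ be $T$-closed. For $i\in T$ the set $B_i\cap Z$ is a basis of $M|Z$, and $B_i\setminus Z$ is a basis of $M/Z$. Among the arcs with colors in $T$, those with both ends in $Z$ form the exchange graph of $(B_i\cap Z)_{i\in T}$ in $M|Z$. Those with both ends outside $Z$ form the exchange graph of $(B_i\setminus Z)_{i\in T}$ in $M/Z$.

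Moreover, each of the following operations gives a partition of $Q$ for which $Z$ is still $T$-closed.
\begin{enumerate}
\item Replace $(B_i\cap Z)_{i\in T}$ by another partition of the same set into bases of $M|Z$. The arcs with head outside $Z$, and their colors, do not change.
\item Replace $(B_i\setminus Z)_{i\in T}$ by another partition of the same set into bases of $M/Z$. The arcs with tail in $Z$, and their colors, do not change.
\end{enumerate}
\end{lemma}

\begin{proof}
No arc of color $i$ leaves $Z$ if and only if the fundamental circuit of every $x\in Z\setminus B_i$ with respect to $B_i$ lies in $Z$. This happens if and only if $B_i\cap Z$ spans $Z$. The assertions about bases and about arcs inside $Z$ follow. For $i\in T$ and $y\in B_i\setminus Z$ we have
\begin{equation}\label{EqHyperplane}
\cl(B_i-y)=\cl\bigl(Z\cup((B_i\setminus Z)-y)\bigr),
\end{equation}
which gives the assertion about arcs outside $Z$.

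The union of a basis of $M|Z$ and a basis of $M/Z$ is a basis of $M$. So both operations give partitions of $Q$ and keep $Z$ a $T$-closed set. Arcs with colors outside $T$ are not affected. The first operation does not change the right side of \eqref{EqHyperplane}. The second does not change the sets $B_i\cap Z$, which determine the arcs of color $i\in T$ with tail in $Z$.
\end{proof}

The next two lemmas are classical (see \cite{Ed1} and \cite[Chapters 39 and 42]{Sch}). We include the short proofs.

\begin{lemma}\label{LemTriangular}
Let $B$ be a basis of a matroid, and let $p_1,\dots,p_s\notin B$ and $q_1,\dots,q_s\in B$ be distinct elements. Suppose that $B-q_b+p_a$ is a basis for $b=a$ and is not a basis for $b>a$. Then $B'=(B\setminus\{q_1,\dots,q_s\})\cup\{p_1,\dots,p_s\}$ is a basis.
\end{lemma}

\begin{proof}
The fundamental circuit of $p_a$ shows that $q_a\in\cl(B'\cup\{q_1,\dots,q_{a-1}\})$. By induction $B'$ spans all the $q_a$, hence it spans $B$. Also $|B'|=|B|$.
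\end{proof}

\begin{lemma}\label{LemPath}
Let $(B_1,\dots,B_k)$ be a partition of $Q$, let $e\notin Q$ and $f\in Q$. Then $Q-f+e$ is a union of $k$ disjoint bases if and only if the exchange graph has a path from $e$ to $f$.
\end{lemma}

\begin{proof}
Take a shortest path $e=x_0\to\dots\to x_m=f$. For all $a\geq1$ simultaneously, replace $x_a$ by $x_{a-1}$ in the basis containing $x_a$. The path has no shortcuts, so Lemma \ref{LemTriangular} applies to each basis. We obtain a partition of $Q-f+e$.

If there is no path, then the set $U$ of vertices reachable from $e$ is contained in $Q-f+e$. By Lemma \ref{LemClosed} we have $|U|=k\rk(U)+1$. So $U$ is not covered by $k$ independent sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCommon}]
A shared basis contains neither $e$ nor $f$. Applying Lemma \ref{LemPath} to the remaining $k-1$ bases, we see that a shared basis exists if and only if some partition of $Q$ has a path from $e$ to $f$ that misses a color. So the theorem is equivalent to the following claim.

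\begin{claim}\label{ClaimPath}
Let $M$ have rank $r<F_{k+1}$, let $e\notin Q$ and $f\in Q$. Suppose that some partition of $Q$ into $k$ bases has a path from $e$ to $f$. Then some partition of $Q$ has a path from $e$ to $f$ that uses at most $k-1$ colors.
\end{claim}

By renumbering the bases, the missing color can be prescribed. We prove the claim for all matroids by induction on $k$. The inductive assumption enters through the next lemma.

\begin{lemma}\label{LemFree}
Fix a partition of $Q$, elements $e\notin Q$ and $f\in Q$, a set $T$ of $t$ colors, and a color $l\in T$. Assume that Claim \ref{ClaimPath} holds for $t$ bases.
\begin{enumerate}
\item Let $U$ be the set of ends of $T$-paths starting at $e$. Suppose that $\rk(U)<F_{t+1}$, and let $x\in U$. Then there is a partition of $Q$ with a $(T-l)$-path from $e$ to $x$ inside $U$, in which the arcs with head outside $U$ and their colors are unchanged.
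\item Let $W$ be the set of starting points of $T$-paths ending at $f$. Suppose that $r-\rk(E\setminus W)<F_{t+1}$, and let $x\in W$ have no color from $T$. Then there is a partition of $Q$ with a $(T-l)$-path from $x$ to $f$, in which the arcs with tail outside $W$ and their colors are unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $x\neq e$, so the color of $x$ is in $T$. The set $U$ is $T$-closed and contains a $T$-path from $e$ to $x$. Apply the claim to the matroid $M|U$, the bases $(B_i\cap U)_{i\in T}$ and the pair $e,x$, with $l$ as the missing color. Then use Lemma \ref{LemClosed}(1).

For (2) we may assume $x\neq f$, so the color of $f$ is in $T$. The set $Z=E\setminus W$ is $T$-closed, and $W$ contains a $T$-path from $x$ to $f$. Apply the claim to the matroid $M/Z$, the bases $(B_i\setminus Z)_{i\in T}$ and the pair $x,f$, with $l$ as the missing color. Then use Lemma \ref{LemClosed}(2).
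\end{proof}

For $k=1$ the claim is vacuous, because $f\in Q$ forces $r\geq1=F_2$. For $k=2$ we have $r=1$. An arc leaves $e$, so $e$ is not a loop, and hence $e\to f$ is an arc.

Let $k\geq3$, and suppose that in every partition of $Q$ every path from $e$ to $f$ uses all $k$ colors. We will show that $r\geq F_{k+1}$.

Given a partition of $Q$ and a set $T$ of colors, let $U(T)$ and $W(T)$ be the sets defined in Lemma \ref{LemFree}. Put
$$u(T)=\rk(U(T)),\qquad w(T)=r-\rk(E\setminus W(T)).$$
Both numbers are nondecreasing in $T$. If $T$ misses a color, then there is no $T$-path from $e$ to $f$, and therefore
\begin{equation}\label{EqDisjoint}
U(T)\cap W(T)=\emptyset,\qquad u(T)+w(T)\leq r.
\end{equation}

A \emph{bridge} of length $m$ consists of a partition of $Q$, a set $S$ of $k-2$ colors, and a path $x_0\to\dots\to x_m$ with $x_0\in U(S)$ and $x_m\in W(S)$. Any path from $e$ to $f$ gives a bridge. Fix a bridge of the least length, over all partitions and all $S$.

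By \eqref{EqDisjoint} we have $m\geq1$, and by minimality
\begin{equation}\label{EqMinimal}
x_1,\dots,x_m\notin U(S),\qquad x_0,\dots,x_{m-1}\notin W(S).
\end{equation}
Let $i$ be the color of the first arc of the bridge and $j$ the color of the last one (possibly $i=j$). By \eqref{EqMinimal} neither of them is in $S$.

\smallskip
\emph{Step 1: $u(S+i)\geq F_k$.}
Suppose not, and put $T=S+i$. Let $a$ be the largest index with $x_a\in U(T)$. Then $a\geq1$. By Lemma \ref{LemFree}(1) with $l=i$, we can change the partition so that there is an $S$-path from $e$ to $x_a$.

The arcs of $x_a\to\dots\to x_m$ have heads outside the old set $U(T)$. By \eqref{EqDisjoint}, so do the arcs of any old $S$-path from $x_m$ to $f$. All these arcs survive with their colors. Hence $x_a\to\dots\to x_m$ gives a shorter bridge, a contradiction.

\smallskip
\emph{Step 2: $w(S+j)\geq F_k$.}
Suppose not, and put $T=S+j$. Let $a$ be the smallest index with $x_a\in W(T)$. Then $a\leq m-1$, and $a\geq1$ by \eqref{EqDisjoint}. Since $x_{a-1}\notin W(T)$, the color of $x_a$ is not in $T$. By Lemma \ref{LemFree}(2) with $l=j$, we can change the partition so that there is an $S$-path from $x_a$ to $f$.

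The arcs of $x_0\to\dots\to x_a$ have tails outside the old set $W(T)$. By \eqref{EqDisjoint}, so do the arcs of any old $S$-path from $e$ to $x_0$. Hence $x_0\to\dots\to x_a$ gives a shorter bridge, a contradiction.

\smallskip
\emph{Step 3: $u(S)\geq F_{k-1}$ or $w(S)\geq F_{k-1}$.}
Suppose that both inequalities fail. Write $U=U(S)$ and $W=W(S)$, and choose $l\in S$, which is possible as $k\geq3$. By Lemma \ref{LemFree}(1) we can change the partition so that there is an $(S-l)$-path $P$ from $e$ to $x_0$ inside $U$. By \eqref{EqMinimal} the arcs of the bridge survive with their colors. The arcs with head in $W$ are unchanged by \eqref{EqDisjoint}, so $W(S)=W$ also for the new partition.

The element $x_m\in W$ has color $j\notin S$. By Lemma \ref{LemFree}(2) we can change the partition once more, so that there is an $(S-l)$-path from $x_m$ to $f$. The arcs of $P$ and of the bridge have tails outside $W$, so they survive with their colors. For the set $S'=S-l+i$ we now have $x_1\in U(S')$ and $x_m\in W(S')$. This is a bridge of length $m-1$, again a contradiction.

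\smallskip
We return to the partition of the chosen bridge. If $u(S)\geq F_{k-1}$, then \eqref{EqDisjoint} and Step 2 give
$$r\geq u(S+j)+w(S+j)\geq F_{k-1}+F_k=F_{k+1}.$$
If $w(S)\geq F_{k-1}$, then \eqref{EqDisjoint} and Step 1 give
$$r\geq u(S+i)+w(S+i)\geq F_k+F_{k-1}=F_{k+1}.$$
This proves Claim \ref{ClaimPath} and the theorem.
\end{proof}

\section{The degree bound for arbitrary matroids}\label{SecDegree}

By the matroid union theorem \cite[Chapter 42]{Sch}, the unions of $k$ independent sets of $M$ are the independent sets of a matroid $M^{(k)}$. If $M$ has $k$ disjoint bases, then the bases of $M^{(k)}$ are exactly the unions of $k$ disjoint bases of $M$.

\begin{proof}[Proof of Theorem \ref{ThmDegree}]
The substitution $y_B\mapsto y_{E\setminus B}$ identifies $I_M$ with the toric ideal of the dual matroid. So it suffices to prove the assertion about the rank. That is, assuming $r<F_n$, we have to show that every binomial
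$$y_{B_1}\cdots y_{B_n}-y_{D_1}\cdots y_{D_n}\in I_M$$
belongs to $\mm I_M$. If $r=0$, then $I_M=0$. So let $r\geq1$, which forces $n\geq3$.

Replace each element by as many parallel copies as there are bases $B_i$ containing it, and delete the elements that do not occur. The rank does not change. Distributing the copies, we may regard $(B_1,\dots,B_n)$ and $(D_1,\dots,D_n)$ as partitions of the ground set of the new matroid. If two partitions share a basis, then the difference of the corresponding monomials of the original ring lies in $\mm I_M$.

From now on $M$ and $E$ denote the new matroid and its ground set. Call two partitions of $E$ \emph{equivalent} if they are joined by a sequence of partitions in which consecutive ones share a basis. We need to show that our two partitions are equivalent. This is clear if $B_1=D_1$. Otherwise we will find a partition equivalent to $(B_1,\dots,B_n)$ whose first basis has more elements in $D_1$. Repeating this step finishes the proof.

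Put $Q=E\setminus B_1$. Both $Q$ and $E\setminus D_1$ are bases of $M^{(n-1)}$. Define an auxiliary bipartite directed graph as follows. For $x\in B_1\setminus D_1$ and $y\in D_1\setminus B_1$ put
\begin{align*}
x\Rightarrow y&\quad\text{if $Q-y+x$ is a basis of $M^{(n-1)}$,}\\
y\Rightarrow x&\quad\text{if $B_1-x+y$ is a basis of $M$.}
\end{align*}
The fundamental circuit of $x$ with respect to $Q$ in $M^{(n-1)}$ is not contained in $E\setminus D_1$. The fundamental circuit of $y$ with respect to $B_1$ in $M$ is not contained in $D_1$. Thus an arc leaves every vertex. Choose a shortest directed cycle
$$x_1\Rightarrow y_1\Rightarrow x_2\Rightarrow\dots\Rightarrow x_s\Rightarrow y_s\Rightarrow x_1.$$
There are no other arcs between its vertices, as any such arc would give a shorter cycle. Let $X=\{x_1,\dots,x_s\}$ and $Y=\{y_1,\dots,y_s\}$. By Lemma \ref{LemTriangular} the set $B_1'=(B_1\setminus X)\cup Y$ is a basis of $M$.

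Consider partitions of $Q$ with colors $2,\dots,n$. Let $U_a$ be the set of vertices reachable from $x_a$ in the exchange graph. By Lemma \ref{LemPath} this set does not depend on the partition, and
\begin{equation}\label{EqSeparate}
y_b\in U_a\quad\text{if and only if}\quad a=b.
\end{equation}
No arc leaves $U_a$. Hence for $b\neq a$ every path ending at $y_b$ is disjoint from $U_a$.

For $a=1,\dots,s$ in turn, apply Lemma \ref{LemFree}(1) with $e=x_a$, $x=y_a$, $T=\{2,\dots,n\}$ and $l=n$. This is allowed because $\rk(U_a)\leq r<F_n=F_{|T|+1}$. The $a$-th application creates a path from $x_a$ to $y_a$ that misses the color $n$. The paths created earlier are disjoint from $U_a$, so they survive with their colors. We end with a partition $(B'_2,\dots,B'_n)$ of $Q$ in which all $s$ paths are present.

Put $Q'=Q\setminus B'_n$. No $y_a$ has color $n$, so $Y\subset Q'$. By the construction and \eqref{EqSeparate}, the exchange graph of $(B'_2,\dots,B'_{n-1})$ has a path from $x_a$ to $y_b$ exactly when $a=b$. By Lemma \ref{LemPath}, the set $Q'-y_b+x_a$ is a basis of $M^{(n-2)}$ exactly when $a=b$. Lemma \ref{LemTriangular}, applied to $M^{(n-2)}$, shows that $(Q'\setminus Y)\cup X$ has a partition $(B''_2,\dots,B''_{n-1})$. In the sequence
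$$(B_1,B_2,\dots,B_n),\qquad(B_1,B'_2,\dots,B'_n),\qquad(B'_1,B''_2,\dots,B''_{n-1},B'_n)$$
of partitions of $E$, consecutive ones share a basis. Since $|B'_1\cap D_1|=|B_1\cap D_1|+s$, the last partition is the one we were looking for.
\end{proof}

\section{Remarks}

Let $CB(k)$ denote the assertion of Theorem \ref{ThmCommon} for a fixed $k$ and for matroids of all ranks. We first show that any bound on the degrees of generators has to produce common bases.

\begin{proposition}\label{PropConverse}
Let $k\geq2$. If $CB(k)$ fails for a matroid of rank $r$, then the toric ideal of some matroid of rank $r$ has a minimal generator of degree $k$.
\end{proposition}

\begin{proof}
Let $M,Q,e,f$ be a counterexample and put $N=Q-f$. Add a new element $z$ freely to the flat $\cl(\{e,f\})$, as in \cite[Section 7.2]{Ox}, and let $M'$ be the restriction of this principal extension to $N+z$. For $I\subset N$, the set $I+z$ is a basis of $M'$ if and only if $I+e$ or $I+f$ is a basis of $M$.

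Call a partition of $N+z$ \emph{marked} if replacing $z$ by $e$ turns it into a partition of $N+e$. If a partition is unmarked, then replacing $z$ by $f$ turns it into a partition of $N+f$. Marked partitions exist, since $N+e$ has a partition. Any partition obtained from a partition of $N+f$ is unmarked, as otherwise $N+e$ and $N+f$ would share $k-1$ bases.

A marked and an unmarked partition cannot share the basis containing $z$, because this basis determines the marking. They cannot share any other basis, by the choice of the counterexample.

Consider the linear functional on $S_{M'}$ that equals $1$ on the monomials of marked partitions and $0$ on all other monomials. The space $\mm I_{M'}$ is spanned by binomials of $I_{M'}$ whose two monomials share a variable, so the functional vanishes on it. It does not vanish on the difference of a marked and an unmarked monomial, which is an element of $I_{M'}$ of degree $k$.
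\end{proof}

In Section \ref{SecDegree} the inequality $r<F_n$ was needed only to apply Theorem \ref{ThmCommon} with $k=n-1$, through Lemma \ref{LemFree}(1). Together with Proposition \ref{PropConverse} this gives the following.

\begin{corollary}
Let $c\geq2$.
\begin{enumerate}
\item If $CB(k)$ holds for all $k\geq c$, then the toric ideals of all matroids are generated in degree at most $c$.
\item If the toric ideals of all matroids are generated in degree at most $c$, then $CB(k)$ holds for all $k\geq c+1$.
\end{enumerate}
In particular, Conjecture \ref{ConjWhite} implies $CB(k)$ for all $k\geq3$, which in turn implies generation in degree at most three.
\end{corollary}

For $k\geq3$ we can remove the bound on the rank from Theorem \ref{ThmCommon} when the set $N=Q-f$ has no dense proper subset. In this case one basis serves all pairs $e,f$ at once.

\begin{proposition}\label{PropSparse}
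Let $k\geq3$, and let $N\subset E$ have $kr-1$ elements. Suppose that $|X|\leq k\rk(X)-2$ for every nonempty proper subset $X$ of $N$. Then there is a basis $B\subset N$ such that $(N\setminus B)+e$ is a union of $k-1$ disjoint bases for every non-loop $e\notin N$.
\end{proposition}

\begin{proof}
The assumption implies that $N$ is spanning and has no loops, and that $|X|\leq k\rk(X)-1$ for every nonempty $X\subset N$.

Put $g(X)=(k-1)\rk(X)-1$. This function is nondecreasing, submodular, and positive on nonempty subsets of $N$. By a theorem of Edmonds (\cite{Ed2}, see also \cite[Chapter 48]{Sch}), the sets $A\subset N$ with $|X|\leq g(X)$ for all nonempty $X\subset A$ are the independent sets of a matroid $M_g$. The rank of a set in $M_g$ is the minimum of $|X_0|+g(X_1)+\dots+g(X_m)$ over its decompositions into disjoint sets $X_0,\dots,X_m$ with $X_1,\dots,X_m$ nonempty.

We show that $N$ splits into a set $A$ independent in $M_g$ and a set $B$ independent in $M$. By the matroid union theorem it suffices to check that
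\begin{equation}\label{EqUnion}
|X|\leq\rk(X)+g(X_1)+\dots+g(X_m)
\end{equation}
whenever $X\subset N$ is a disjoint union of $m\geq1$ nonempty sets $X_1,\dots,X_m$. Put $\gamma=\sum_i\rk(X_i)-\rk(X)\geq0$. The right side of \eqref{EqUnion} equals $k\rk(X)+(k-1)\gamma-m$. If $m\leq(k-1)\gamma+1$, this is at least $k\rk(X)-1\geq|X|$. Otherwise $m\geq2$ and $m\geq\gamma$. Then every $X_i$ is a proper subset of $N$, and
$$|X|\leq k(\rk(X)+\gamma)-2m\leq k\rk(X)+(k-1)\gamma-m.$$

So the splitting exists. We have $|A|\leq(k-1)r-1$ and $|B|\leq r$, and both are equalities because $|N|=kr-1$. Finally, every $X\subset A+e$ satisfies $|X|\leq(k-1)\rk(X)$. By \cite{Ed1} the set $A+e$ is a union of $k-1$ disjoint bases.
\end{proof}

The assumption of Proposition \ref{PropSparse} is violated by a proper subset of $k-1$ parallel elements. Such subsets cannot be excluded in Section \ref{SecDegree}, so the proposition does not give a constant degree bound.

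We close with discrete polymatroids, whose toric ideals were introduced by Herzog and Hibi \cite{HeHi}. Here the bound depends only on the number of coordinates, however large the rank is.

\begin{corollary}
Let $P\subset\Z^m$ be a discrete polymatroid. If its toric ideal has a minimal generator of degree $n\geq3$, then $m\geq2F_n$.
\end{corollary}

\begin{proof}
We use the reduction to matroids from \cite[Section 5]{HeHi}. Let $\varepsilon_1,\dots,\varepsilon_m$ be the unit vectors. Suppose that two bases $u,v$ occurring in a monomial satisfy $u_i\geq v_i+2$. By symmetric exchange for polymatroids, there is $j$ with $u_j<v_j$ such that $u-\varepsilon_i+\varepsilon_j$ and $v+\varepsilon_i-\varepsilon_j$ are bases. This replacement decreases the sum of the squares of all coordinates.

Hence, modulo quadrics, a binomial of degree $n$ in the toric ideal equals one in which all bases lie in $a+\{0,1\}^m$. Here $a$ is the average of the bases of either monomial, rounded down in each coordinate. The bases of $P$ in this cube, translated by $-a$, satisfy the exchange axiom. So they are the bases of a matroid on $m$ elements. If $m<2F_n$, then its rank or its corank is less than $F_n$. By Theorem \ref{ThmDegree} the binomial is then generated by binomials of lower degree.
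\end{proof}

\end{document}
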